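\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\qed{\hfill\nobreak\hbox{$\blacksquare$}\par\medbreak}
\newcommand{\prof}{\noindent\textsl{Proof:}\ }
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\vph}{\varphi}
\def\bt{\bar t}\def\bs{\bar s}\def\bu{\bar u}\def\bv{\bar v}
\def\bw{\bar w}\def\bx{\bar x}\def\by{\bar y}\def\bz{\bar z}
\def\sa{\mathsf a}\def\sd{\mathsf d}
\def\sA{\mathsf A}\def\sB{\mathsf B}\def\sC{\mathsf C}
\def\sD{\mathsf D}\def\sE{\mathsf E}\def\sX{\mathsf X}

\begin{document}

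\begin{center}
{\LARGE\bf Bethe vectors of the super-Yangian $Y(\gl(m|n))$\\[2mm] in an arbitrary grading}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We compute the Bethe vectors of $Y(\gl(m|n))$ for all $m,n$ and every $\mathbb Z_2$-grading. The super-trace formula implies a recursion in any Bethe parameter, whatever its colour. Solving it gives an explicit expression for each total order of the Bethe parameters. For a large family of orderings of the creation operators, we obtain sums over partitions whose coefficients are products of Izergin and Cauchy determinants. Finally, we prove an identity between the Bethe vectors of two gradings related by an odd reflection. For a generic twist it says that dual solutions of the Bethe equations give proportional vectors, which answers a question of Lu.
\end{abstract}

\section{Introduction}

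In the algebraic Bethe ansatz \cite{FST}, scalar products and form factors are computed from expressions of the Bethe vectors (BVs) in terms of the monodromy matrix. For $\gl(2)$ a BV is a single monomial. In higher rank it is defined by a nested procedure \cite{KR} or by a trace formula, and further work is needed to write it with creation operators only.

For $\gl(N)$ this was done in \cite{TV,KhP}, by nestings that start from an end of the Dynkin diagram. Kosmakov and Tarasov \cite{KT} treated an interior node for evaluation modules. Liashyk, Pakuliak and Ragoucy found ``rectangular'' recursions at every node \cite{LPR1} and extended them to all classical Lie algebras \cite{LPR2}.

For superalgebras, the super-trace formula is due to Belliard and Ragoucy \cite{BR}. Pakuliak, Ragoucy and Slavnov \cite{PRS} derived from it two recursions and two explicit expressions for $\gl(2|1)$ and $\gl(1|2)$. These were extended to $\gl(m|n)$ in \cite{HLPRS1,HLPRS2}, for the distinguished grading and the two ends of the diagram. The effect of a change of grading is known for Bethe equations \cite{HLM} and for highest weights \cite{Mol,Lu1}. For BVs it was posed as a problem by Lu \cite[section 1]{Lu2}, who expected proportional vectors for a regular twist. A related result for untwisted Gaudin models is in \cite{HMVY}.

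The aim of this paper is to remove the restrictions on the grading and on the nesting, and to solve Lu's problem. For any $m,n$ and any grading we obtain:
\begin{itemize}
\item a recursion in any Bethe parameter (proposition \ref{p:rec}); for $n=0$ it is, up to normalisation, a case of \cite{LPR1};
\item an explicit expression for every total order of the Bethe parameters (proposition \ref{p:strings});
\item expressions with determinant coefficients, in which the creation operators are sorted by type (proposition \ref{p:sorted}); the two formulas of \cite{PRS} are special cases;
\item the transformation of BVs under an odd reflection, with its coefficient, in finite-dimensional irreducible representations and for any diagonal twist (proposition \ref{p:odd}).
\end{itemize}
One cannot ask for sorted expressions of this shape in every ordering of the creation operators. For $m+n=3$ we show that our orderings are exactly the possible ones. For $m+n>3$ we do not claim that our list is exhaustive.

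Our method is to conjugate the product of monodromy matrices by a factorising twist acting on the auxiliary spaces. Such twists were introduced by Maillet and Sanchez de Santos \cite{MS}, and were used in \cite{ABFR,YZZ} to resolve the nesting for chains of vector representations. Here the quantum space is arbitrary. We prove the properties of the twist that we need.

Section \ref{s:not} fixes the notation. Section \ref{s:BV} rewrites the super-trace formula with the twist. The recursion is proved in section \ref{s:rec} and solved in section \ref{s:expl}. Section \ref{s:odd} deals with the change of grading.

\section{$\gl(m|n)$ rational $R$-matrices}\label{s:not}

\subsection{The super-Yangian}
Let $N=m+n$. The space $V=\mathbb C^{m|n}$ has a basis $e_1,\dots,e_N$ with parities $[i]\in\{0,1\}$, distributed in any way. We call $i\in\{1,\dots,N\}$ a \emph{label} and $a\in\{1,\dots,N-1\}$ a \emph{colour}. A colour is even ($|a|=0$) if $[a]=[a+1]$, and odd ($|a|=1$) otherwise. Put
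\[
g(u,v)=\frac c{u-v},\qquad f=1+g,\qquad h=f/g .
\]
The functions $g_p,f_p,h_p$ are obtained by replacing $c$ with $c_p=(-1)^{[p]}c$. For $[p]=1$ this amounts to swapping the arguments.

With $P$ the graded permutation, $R(u,v)=1+g(u,v)P$ obeys the Yang--Baxter equation and $R_{12}(u,v)R_{21}(v,u)=f(u,v)f(v,u)$. It acts on $e_p\otimes e_p$ as $f_p(u,v)$. As in \cite{PRS}, the monodromy matrix $T(u)=\sum E_{ij}\otimes T_{ij}(u)=1+cT^{(0)}/u+\dots$ satisfies $R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v)$, that is,
\begin{align}
[T_{ij}(u),T_{kl}(v)\}&=(-1)^{[l]([i]+[j])+[i][j]}g(u,v)\big(T_{il}(u)T_{kj}(v)-T_{il}(v)T_{kj}(u)\big)\label{com1}\\
&=(-1)^{[i]([k]+[l])+[k][l]}g(u,v)\big(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\big).\label{com2}
\end{align}
We fix a singular vector $\Omega$ in some representation: $T_{ij}(u)\Omega=0$ for $i>j$, and $T_{ii}(u)\Omega=\lambda_i(u)\Omega$.

\subsection{Shorthand notation}
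A scalar function with a set as an argument stands for the product over the elements of that set. For $\bu=(u_1,\dots,u_r)$ we define
\[
H_{pq}(\bu)=\begin{cases}\prod_{\alpha<\beta}h_p(u_\beta,u_\alpha),&[p]\ne[q],\\ 1,&[p]=[q],\end{cases}
\qquad
\TT_{ij}(\bu)=\frac{T_{ij}(u_1)\cdots T_{ij}(u_r)}{H_{ij}(\bu)} .
\]
By \eqref{com2}, $\TT_{ij}(\bu)$ is symmetric in $\bu$. We note that
\begin{equation}\label{HH}
H_{pq}(\bu)H_{qq'}(\bu)=H_{pq'}(\bu)\times\begin{cases}h(\bu,\bu),&[p]=[q']\neq[q],\\1,&\text{otherwise.}\end{cases}
\end{equation}

The Bethe parameters $\bt=\bt^1\cup\dots\cup\bt^{N-1}$ are independent variables, and $\bt^a$ is the set of those of colour $a$. For $t$ of colour $a$ and $s$ of colour $b$ we introduce three functions. Each equals $1$ in the cases that are not listed:
\[
\vph(t,s)=\begin{cases}f_a(s,t),&a=b\text{ even},\\ f_a(t,s),&a=b+1,\end{cases}\qquad
\omega(t,s)=\begin{cases}g_a(s,t),&a=b\text{ odd},\\ -1,&a>b,\text{ both odd},\end{cases}
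\]
and $\chi(t,s)=f_a(s,t)$ for $a=b$ odd. For an ordered set $\sigma=(t_1,\dots,t_M)$ we write $\chi_\sigma=\prod_{\alpha<\beta}\chi(t_\alpha,t_\beta)$ and $\omega_\sigma=\prod_{\alpha<\beta}\omega(t_\alpha,t_\beta)$.

\section{Bethe vectors}\label{s:BV}

\subsection{Super-trace formula}
Each parameter $t$ has its own copy $V_t$ of $V$, called the \emph{line} $t$. We put $R_{st}=R(s,t)$ in $V_s\otimes V_t$, and $\cT_\sigma=T_{t_1}(t_1)\cdots T_{t_M}(t_M)$ for an order $\sigma=(t_1,\dots,t_M)$.

Join $\sigma$ to another order $\tau$ by a shortest chain of adjacent transpositions. Attach $R_{st}$ to the step $(\dots s,t\dots)\to(\dots t,s\dots)$, and multiply these factors from right to left. By the Yang--Baxter equation the product $R_{\tau,\sigma}$ does not depend on the chain, and $R_{\tau,\sigma}\cT_\sigma=\cT_\tau R_{\tau,\sigma}$.

We keep track of signs by the usual device of Grassmann variables. To $t$ of colour $a$ we attach variables $\eta_t,\theta_t$ of parities $[a],[a+1]$, and we set
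\[
\langle\eta|=\bigotimes_t\eta_te_a^*,\qquad |\theta\rangle=\bigotimes_te_{a+1}\theta_t,\qquad \zeta_t=\eta_t\theta_t,\qquad\zeta_\sigma=\zeta_{t_M}\cdots\zeta_{t_1}.
\]
All the factors in these tensor products are even, so $P$ permutes them without signs. The matrix element of $T(u)$ between $\eta_se_i^*$ and $e_j\theta_t$ is the even operator $\eta_s\theta_tT_{ij}(u)$.

Let $\sigma$ list the colours in increasing order, and let $\sigma^\downarrow$ list the same colour blocks in decreasing order. The BV $\Phi(\bt)$ is defined by
\begin{equation}\label{def}
\langle\eta|\,\cT_\sigma R_{\sigma,\sigma^\downarrow}\,|\theta\rangle\,\Omega=\prod_aH_{a,a+1}(\bt^a)\;\zeta_\sigma\,\Phi(\bt).
\end{equation}
Up to Grassmann factors, $|\theta\rangle\langle\eta|$ is a product of matrices $E_{a+1,a}$. Hence \eqref{def} is the super-trace formula of \cite{BR}, up to normalisation. It gives the vectors of \cite{PRS} for $Y(\gl(2|1))$, and gives them up to a sign for $Y(\gl(1|2))$.

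\subsection{Factorising twist}
Split the labels into classes, and order the classes in any way. A \emph{configuration} $J$ assigns a class $J_t$ to every line, and $\Pi_J$ is the corresponding projector. Let $\sigma_J^\uparrow$ and $\sigma_J^\downarrow$ be obtained from $\sigma$ by sorting the lines by increasing and by decreasing class, keeping the order $\sigma$ inside each class. Define
\[
F_\sigma=\sum_J\Pi_JR_{\sigma_J^\uparrow,\sigma},\qquad G_\sigma=\sum_JR_{\sigma,\sigma_J^\downarrow}\Pi_J .
\]

\begin{lemma}\label{l:F}
\begin{itemize}
\item[(i)] Let $\sigma=(\dots s,t\dots)$ and $\sigma'=(\dots t,s\dots)$. Then $F_{\sigma'}R_{st}=\rho F_\sigma$ and $R_{st}G_\sigma=G_{\sigma'}\rho$. Here $\rho$ acts on the image of $\Pi_J$ as $1$ if $J_s>J_t$, as $R_{st}$ if $J_s=J_t$, and as $f(s,t)f(t,s)$ if $J_s<J_t$.
\item[(ii)] Let $\sigma=(\tau,t)$, and let $\Pi^t_p$ project $V_t$ onto the class $p$. Then $\Pi_JF_\sigma\Pi_p^t=0$ for $p<J_t$, and $\Pi_p^tG_\sigma\Pi_J=0$ for $p>J_t$. For $p=J_t$ these operators equal $\Pi_JF_\tau$ and $G_\tau\Pi_J$.
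\item[(iii)] $G_\sigma=F_\sigma^{-1}$.
\end{itemize}
\end{lemma}
\prof (i) If $J_s>J_t$, the sorted orders are the same for $\sigma$ and $\sigma'$, and $R_{\sigma_J^\uparrow,\sigma}=R_{\sigma_J^\uparrow,\sigma'}R_{st}$. If $J_s<J_t$, exchange the roles of $\sigma$ and $\sigma'$ and use unitarity. If $J_s=J_t$, the two lines stay adjacent after sorting. The transposition can then be made before or after sorting, and $R_{st}$ commutes with $\Pi_J$. The argument for $G$ is the same.

(ii) Starting from $\sigma_J^\downarrow$, first move $t$ across the lines $s$ with $J_s<J_t$, and then reorder the other lines. Each $s$ is crossed once, so it still carries its own class when $t$ meets it. If the term $P$ is taken at some crossing, $t$ ends with a class below $J_t$. If it is never taken, we get $G_\tau\Pi_J$. For $F$, read the product from the left; now $t$ meets only higher classes.

(iii) By (i), a transposition conjugates $\Pi_IF_\sigma G_\sigma\Pi_J$ by $\rho$. So any line can be put last, and (ii) shows that this operator vanishes unless $I_t\le J_t$ for all $t$. Since $R$-matrices conserve the multiset of labels, this forces $I=J$. Removing the lines one at a time by (ii) leaves $\Pi_J$.\qed

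Except in section \ref{s:cuts}, the classes are the single labels in their natural order. Then $\rho$ is a scalar $\rho_{J_sJ_t}$, with $\rho_{pp}=f_p(s,t)$.

\begin{lemma}\label{l:rules}
Let $I,J$ be configurations of the lines of $\tau$, and let $\bz$ be an ordered set of further lines. Let $Z_\tau$ be any one of
\[
\Pi_IF_\tau\cT_\tau F_\tau^{-1}\Pi_J\Omega,\qquad \Pi_IF_\tau F_{(\bz,\tau)}^{-1}\Pi_J,\qquad \Pi_IF_{(\bz,\tau)}F_\tau^{-1}\Pi_J .
\]
\begin{itemize}
\item[(a)] $Z_{(\dots s,t\dots)}=(\rho_{J_sJ_t}/\rho_{I_sI_t})\,Z_{(\dots t,s\dots)}$.
\item[(b)] $Z_\tau=0$ unless $I_t\le J_t$ for all $t$.
\item[(c)] If the last line $t$ has $I_t=J_t=p$, it can be deleted. This gives a factor $\lambda_p(t)$ in the first case and $1$ in the other two.
\end{itemize}
\end{lemma}
\prof Part (a) follows from lemma \ref{l:F}(i) and the $RTT$ relation. By (a) we may put any line $t$ last. Its monodromy matrix then acts directly on $\Omega$ and is triangular, so (b) and (c) follow from lemma \ref{l:F}(ii).\qed

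We call a line with $I_s=J_s=p$ a \emph{spectator} of label $p$. Two spectators are exchanged with factor $1$. If $s$ is a spectator of label $p$ and $(I_t,J_t)=(a,a+1)$, the factor in (a) is
\begin{equation}\label{spect}
f_p(t,s)\ \text{ if }a=p,\qquad f_p(s,t)\ \text{ if }a=p-1,\qquad 1\ \text{ otherwise.}
\end{equation}

\begin{prop}
The vector $\Phi(\bt)$ is symmetric in each set $\bt^a$. For every order $\sigma$,
\begin{equation}\label{hat}
\widehat\Phi(\bt):=\frac{\zeta_\sigma}{\omega_\sigma}\,\Phi(\bt)=\frac1{\chi_\sigma}\,\langle\eta|F_\sigma\cT_\sigma F_\sigma^{-1}|\theta\rangle\,\Omega .
\end{equation}
\end{prop}
\prof Here $J=I+1$. The factor in lemma \ref{l:rules}(a) is $1$ for different colours, and is $f_{a+1}(s,t)/f_a(s,t)=\chi(s,t)/\chi(t,s)$ for two lines of colour $a$. So the right-hand side does not depend on $\sigma$. Neither does $\zeta_\sigma/\omega_\sigma$, because both factors change sign exactly when two parameters of odd colours are transposed. For increasing colours, \eqref{hat} is \eqref{def}.\qed

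\section{Recursion formula}\label{s:rec}

A \emph{string} of type $(i,j)$, with $i<j$, is a set $S=\{t^i,\dots,t^{j-1}\}$ containing one parameter $t^a$ of each colour $i\le a<j$. One element $z=t^k$ is marked and is called the \emph{leader}. We write $S_-$ and $S_+$ for the elements of colours $<k$ and $>k$, and $o_{ij}$ for the number of odd colours among $i,\dots,j-1$. Put $T_S=T_{ij}(z)$ and
\begin{align}
w(S)&=(-1)^{\binom{o_{ij}}2}\prod_{p=i+1}^{j-1}g_p(t^p,t^{p-1})\prod_{a=i}^{k-1}\lambda_{a+1}(t^a)\prod_{a=k+1}^{j-1}\lambda_a(t^a),\label{w}\\
W(S,\bs)&=\frac{\omega(S,\bs)}{\chi(z,\bs)}\,\vph(\bs,S_-)\,\vph(S_+,\bs).\notag
\end{align}

\begin{prop}\label{p:rec}
For any grading and any $z\in\bt$,
\begin{equation}\label{rec}
\Phi(\bt)=\sum_S w(S)\,W(S,\bt\setminus S)\;T_S\,\Phi(\bt\setminus S),
\end{equation}
where $S$ runs over the strings contained in $\bt$ with leader $z$.
\end{prop}

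For $Y(\gl(2|1))$, the two possible colours of $z$ give the two recursions in \cite[section 7]{PRS}. We prove a version of \eqref{rec} with several leaders, which is needed in section \ref{s:expl}.

\subsection{Extracting several parameters}
Fix $\bz=(z_1,\dots,z_r)\subset\bt^k$. For sets $D_+$ and $D_-$ of parameters of colours $>k$ and $<k$, define a vector and a covector in the lines $\bz$:
\[
|X_{\bz}\rangle=\frac{\langle\eta_{D_+}|F_{D_+}F^{-1}_{(\bz,D_+)}|\theta_{\bz},\theta_{D_+}\rangle}{\chi_{D_+}},\qquad
\langle Y_{\bz}|=\frac{\langle\eta_{\bz},\eta_{D_-}|F_{(\bz,D_-)}F^{-1}_{D_-}|\theta_{D_-}\rangle}{\chi_{D_-}} .
\]
By lemma \ref{l:rules}(a) they do not depend on the orders of $D_\pm$. By lemma \ref{l:F}(i),
\begin{equation}\label{cov}
R_{st}|X_{(\dots s,t\dots)}\rangle=f_{k+1}(s,t)|X_{(\dots t,s\dots)}\rangle,\qquad
\langle Y_{(\dots t,s\dots)}|R_{st}=f_k(s,t)\langle Y_{(\dots s,t\dots)}| .
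\end{equation}

\begin{lemma}\label{l:block}
Let $\Lambda$ be the product of $\lambda_a(t^a)$ over $t^a\in D_+$ and of $\lambda_{a+1}(t^a)$ over $t^a\in D_-$. Then
\begin{equation}\label{block}
\widehat\Phi(\bt)=\sum\Lambda\,\frac{\vph(\bs,D_-)\,\vph(D_+,\bs)}{\chi(\bz,\bs)}\;\frac{\langle Y_{\bz}|\cT_{\bz}|X_{\bz}\rangle}{\chi_{\bz}}\;\widehat\Phi(\bs),
\end{equation}
summed over partitions $\bt\setminus\bz\Rightarrow\{D_-,D_+,\bs\}$. Moreover, with $L^p_\alpha=g(t^p_\alpha,t^{p-1}_\alpha)\,\eta_{t^p_\alpha}\theta_{t_\alpha^{p-1}}$ and $t_\alpha^k=z_\alpha$,
\begin{align}
|X_{\bz}\rangle&=\sum\prod_\alpha\prod_{p=k+1}^{j_\alpha-1}L_\alpha^p\ \prod_{\alpha<\beta}\vph(S_{\alpha+},\,z_\beta\cup S_{\beta+})\ \bigotimes_\alpha e_{j_\alpha}\theta_{t_\alpha^{j_\alpha-1}},\label{X}\\
\langle Y_{\bz}|&=\sum\prod_\alpha\prod_{p=i_\alpha+1}^{k}L_\alpha^p\ \prod_{\alpha<\beta}\vph(z_\beta\cup S_{\beta-},\,S_{\alpha-})\ \bigotimes_\alpha\eta_{t_\alpha^{i_\alpha}}e^*_{i_\alpha}.\label{Y}
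\end{align}
These two sums run over partitions of $D_+$ into possibly empty chains $S_{\alpha+}=\{t_\alpha^{k+1},\dots,t_\alpha^{j_\alpha-1}\}$, and of $D_-$ into possibly empty chains $S_{\alpha-}=\{t_\alpha^{i_\alpha},\dots,t_\alpha^{k-1}\}$, for $\alpha=1,\dots,r$.
\end{lemma}
\prof In \eqref{hat} take $\sigma=(\bz,\tau)$ and write
\[
F_\sigma\cT_\sigma F_\sigma^{-1}=\sum_{I',J'}\big(F_\sigma F_\tau^{-1}\Pi_{I'}\big)\,\cT_{\bz}\,\big(\Pi_{I'}F_\tau\cT_\tau F_\tau^{-1}\Pi_{J'}\big)\big(\Pi_{J'}F_\tau F_\sigma^{-1}\big).
\]
For a line $t$ of colour $a$ in $\tau$, lemma \ref{l:rules}(b) gives $a\le I'_t\le J'_t\le a+1$. Put $t$ in $D_+$, $\bs$ or $D_-$ according as $(I'_t,J'_t)$ is $(a,a)$, $(a,a+1)$ or $(a+1,a+1)$.

In the last bracket the labels on $\tau$ can only decrease, while the labels $k+1$ on $\bz$ become some $j_\alpha$. The number of labels $>p$ is conserved. Therefore
\begin{equation}\label{count}
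\#\{\text{lines whose label drops from}>p\text{ to}\le p\}=\#\{\alpha:\ k<p<j_\alpha\},
\end{equation}
and all $j_\alpha>k$. In particular $D_+$ has colours $>k$. In the same way $D_-$ has colours $<k$.

When $\tau$ is reordered, the three factors given by lemma \ref{l:rules}(a) telescope. So each term, divided by $\chi_\sigma$, is independent of $\tau$, and we may take $\tau=(D_+,D_-,\bs)$. In the last bracket we delete the spectators $D_-$ and $\bs$. In the first we delete $\bs$, move $D_+$ past $D_-$ at no cost by \eqref{spect}, and delete $D_+$. In the middle bracket we move $D_\pm$ past $\bs$ and delete them. By \eqref{spect}, a spectator $t$ of label $p$ contributes $\lambda_p(t)f_p(\bs^p,t)f_p(t,\bs^{p-1})$. Apart from $\lambda_p(t)$, this is $\chi(t,\bs)\vph(t,\bs)$ for $t\in D_+$ and $\chi(t,\bs)\vph(\bs,t)$ for $t\in D_-$. Division by $\chi_\sigma$ gives \eqref{block}.

We prove \eqref{X} first for $r=1$. By \eqref{count}, $D_+$ is a chain $t^{k+1},\dots,t^{j-1}$, and we use this order. Then $F_{D_+}$ acts trivially on $\langle\eta_{D_+}|$, and $F^{-1}_{(z,D_+)}$ is the full reversal of the lines. Let $t^{j-1}$ cross $t^{j-2},\dots,t^k$ first. It has to end with the label $j-1$, which only $t^{j-2}$ carries. So we must take $gP$ at the first crossing and $1$ at all the others. Now $t^{j-2}$ carries the vector $e_j\theta_{t^{j-1}}$, and the argument repeats. This gives $\prod_pL^p\,e_j\theta_{t^{j-1}}$.

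For general $r$, factor $F_{D_+}F^{-1}_{(\bz,D_+)}$ into the steps $F_{(z_{\alpha+1},\dots,z_r,D_+)}F^{-1}_{(z_\alpha,\dots,z_r,D_+)}$, applied for $\alpha=1,\dots,r$, and insert projectors between them. No label increases, except on $z_\alpha$ at step $\alpha$, and each label on $D_+$ drops by one in total. By \eqref{count} for one line, step $\alpha$ lowers a chain $S_{\alpha+}$ and leaves the other lines as spectators.

As above, we may order $D_+$ separately in each term, and we choose $(S_{1+},\dots,S_{r+})$. At step $\alpha$ two kinds of spectators stand before $S_{\alpha+}$: the $z_\beta$ with $\beta>\alpha$, of label $k+1$, and the $t_\beta^p$ with $\beta<\alpha$, of label $p$. By \eqref{spect}, moving them past $S_{\alpha+}$ gives $\vph(S_{\alpha+},z_\beta)$ and $\chi(S_{\beta+},S_{\alpha+})\vph(S_{\beta+},S_{\alpha+})$ respectively. After deleting the spectators we are in the case $r=1$. The factors $\chi$ cancel against $\chi_{D_+}$, and \eqref{X} follows.

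Formula \eqref{Y} is obtained by reading the product from the left. A single chain is ordered as $t^{k-1},\dots,t^i$. The spectators $z_\beta$ now have label $k$, and the $t^a_\beta$ have label $a+1$. Formula \eqref{spect} gives $\vph(z_\beta,S_{\alpha-})$ and $\chi(S_{\beta-},S_{\alpha-})\vph(S_{\alpha-},S_{\beta-})$ respectively.\qed

\subsection{Proof of proposition \ref{p:rec}}
Take $r=1$ in lemma \ref{l:block}. We have $\eta_{t^p}\theta_{t^{p-1}}=(-1)^{[p]}\theta_{t^{p-1}}\eta_{t^p}$, and this product is even. Hence
\[
\eta_{t^i}\theta_{t^{j-1}}\prod_{p=i+1}^{j-1}L^p=\zeta_{\sigma_S}\prod_{p=i+1}^{j-1}g_p(t^p,t^{p-1}),\qquad\sigma_S=(t^{j-1},\dots,t^i).
\]
The operator $\zeta_{\sigma_S}T_S$ is even, so for any order $\tau$ of $\bs$,
\begin{equation}\label{undress}
\zeta_{\sigma_S}T_S\,\widehat\Phi(\bs)=\frac{\zeta_{(\sigma_S,\tau)}}{\omega_{(\sigma_S,\tau)}}\;(-1)^{\binom{o_{ij}}2}\,\omega(S,\bs)\,T_S\,\Phi(\bs).
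\end{equation}
Comparison with \eqref{hat} gives \eqref{rec}.\qed

\section{Explicit expressions for Bethe vectors}\label{s:expl}

\subsection{Arbitrary order of the Bethe parameters}
\begin{prop}\label{p:strings}
Fix any total order on $\bt$. Then
\begin{equation}\label{strings}
\Phi(\bt)=\sum\ \prod_\alpha w(S_\alpha)\prod_{\alpha<\beta}W(S_\alpha,S_\beta)\ T_{S_1}T_{S_2}\cdots T_{S_r}\,\Omega .
\end{equation}
The sum runs over all partitions of $\bt$ into strings. The leader of a string is its smallest element, and the strings are numbered by increasing leaders.
\end{prop}
\prof Apply \eqref{rec} repeatedly, each time to the smallest remaining parameter. The function $W(S,\bs)$ is multiplicative in $\bs$.\qed

\subsection{Sorted expressions}
Choose any order of the colours. For a type $\gamma=(i,j)$, let $k_\gamma$ be the earliest colour among $i,\dots,j-1$. The types with a given $k_\gamma$ form a rectangle $A\times B$ of rows $i\in A$ and columns $j\in B$. We order these rectangles as the colours.

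Inside a rectangle we proceed by \emph{cuts}. A row cut splits $A$ into two arbitrary non-empty subsets, and a column cut does the same to $B$. One of the two smaller rectangles is placed before the other. Each is then cut again, until only single types remain. A total order $\lhd$ on the types obtained in this way is called \emph{admissible}.

Consider partitions $\bt\Rightarrow\{\bt_\gamma\}$ in which, for $\gamma=(i,j)$, the subset $\bt_\gamma$ consists of the same number $r_\gamma\geq0$ of parameters of each colour $i,\dots,j-1$. With $k=k_\gamma$, let $\bz_\gamma$, $\bt_{\gamma-}$ and $\bt_{\gamma+}$ be its parts of colours $k$, $<k$ and $>k$. For $\gamma\lhd\delta$ put
\[
W_{\gamma\delta}=\frac{\omega(\bt_\gamma,\bt_\delta)}{\chi(\bz_\gamma,\bt_\delta)}\times
\begin{cases}
\vph(\bt_\delta,\bt_{\gamma-})\,\vph(\bt_{\gamma+},\bt_\delta),&k_\gamma\ne k_\delta,\\
f_{k+1}(\bz_\gamma,\bz_\delta)\,\vph(\bt_\delta,\bt_{\gamma-})\,\vph(\bt_{\delta+},\bt_\gamma),&\text{a column cut separates }\gamma,\delta,\\
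f_k(\bz_\delta,\bz_\gamma)\,\vph(\bt_\gamma,\bt_{\delta-})\,\vph(\bt_{\gamma+},\bt_\delta),&\text{a row cut separates }\gamma,\delta.
\end{cases}
\]

Call a label $p$ \emph{exceptional} for $\gamma$ if $i<p\le k$ and $[p]\ne[i]$, or if $k<p<j$ and $[p]\ne[j]$. Call a colour $a$ \emph{heavy} if the number of exceptional labels among $a,a+1$ exceeds $|a|$. The Izergin determinant is
\[
K_p(\bv|\bu)=h_p(\bv,\bu)\prod_{\alpha<\beta}g_p(v_\beta,v_\alpha)\,g_p(u_\alpha,u_\beta)\ \det\frac{g_p(v_\alpha,u_\beta)}{h_p(v_\alpha,u_\beta)} .
\]
Let $\mathcal K_p(\bv|\bu)$ be the Cauchy product $g_p(\bv,\bu)$ if $p$ is exceptional, and $K_p(\bv|\bu)$ otherwise. Finally, set
\[
C_\gamma=(-1)^{\binom{o_{ij}}2\binom{r_\gamma+1}2}\prod_{p=i+1}^{j-1}\mathcal K_p(\bt^p_\gamma|\bt^{p-1}_\gamma)\prod_{a\text{ heavy}}h(\bt^a_\gamma,\bt^a_\gamma)\prod_{a=i}^{k-1}\lambda_{a+1}(\bt_\gamma^a)\prod_{a=k+1}^{j-1}\lambda_a(\bt_\gamma^a).
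\]

\begin{prop}\label{p:sorted}
For any grading and any admissible order,
\begin{equation}\label{sorted}
\Phi(\bt)=\sum_{\bt\Rightarrow\{\bt_\gamma\}}\ \prod_\gamma C_\gamma\prod_{\gamma\lhd\delta}W_{\gamma\delta}\ \prod^{\to}_{\gamma}\TT_\gamma(\bz_\gamma)\;\Omega,
\end{equation}
where the operators are multiplied in the order $\lhd$.
\end{prop}

Take $N=3$, $\bt^1=\bu$ and $\bt^2=\bv$. For the grading $(0,0,1)$, the orders $13\lhd12\lhd23$ and $13\lhd23\lhd12$ give the two expressions of \cite[proposition 7.1]{PRS}. For the grading $(0,1,0)$, where both colours are odd, the first of these orders gives
\[
\Phi=\sum(-1)^{\binom r2}\,g(\bv_\so,\bu_\so)\,g(\bu_\so,\bu_\st)\,g(\bv_\so,\bv_\st)\,\lambda_2(\bv_\so)\;\TT_{13}(\bu_\so)\,\TT_{12}(\bu_\st)\,\TT_{23}(\bv_\st)\,\Omega,
\]
with $r=\#\bu_\so=\#\bv_\so$. The nestings of \cite{HLPRS1} correspond to the two monotone orders of the colours. Expressions for dual BVs follow from \eqref{strings} and \eqref{sorted} by the transposition antimorphism, as in \cite{PRS}.

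\subsection{Proof of proposition \ref{p:sorted}}\label{s:cuts}
\paragraph{Sorting the operators.} Apply lemma \ref{l:block} with $k$ the earliest colour and $\bz=\bt^k$. Let $Z=\langle Y_\sigma|\cT_\sigma|X_\sigma\rangle/\chi_\sigma$, where $\sigma$ is an order of $\bz$.

Suppose that the first cut is a column cut, placing the columns $B_\so$ first. Use the twist with two classes, the upper class being $B_\so$, and insert $1=\sum_JF_\sigma^{-1}\Pi_JF_\sigma$ between $\cT_\sigma$ and $|X_\sigma\rangle$. By lemma \ref{l:F}(i), $R_{st}$ intertwines the operators $F_\sigma^{-1}\Pi_JF_\sigma$ of neighbouring orders. With \eqref{cov}, this shows that each term is independent of $\sigma$.

Let $\bz_\so$ be the set of lines in the upper class of $J$, and choose $\sigma=(\bz_\so,\bz_\st)$. Then $F_\sigma^{-1}\Pi_JF_\sigma=\Pi_JR_{(\bz_\st,\bz_\so),(\bz_\so,\bz_\st)}$, and \eqref{cov} gives
\[
Z=\sum\frac{f_{k+1}(\bz_\so,\bz_\st)}{\chi_{(\bz_\so,\bz_\st)}}\,\langle Y_{(\bz_\so,\bz_\st)}|\,\cT_{(\bz_\so,\bz_\st)}\Pi_J\,|X_{(\bz_\st,\bz_\so)}\rangle .
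\]
For a row cut, take the rows placed first as the lower class, call $\bz_\so$ the lines in that class, and insert the identity next to $\langle Y_\sigma|$. We get
\[
Z=\sum\frac{f_k(\bz_\st,\bz_\so)}{\chi_{(\bz_\so,\bz_\st)}}\,\langle Y_{(\bz_\st,\bz_\so)}|\,\Pi_J\cT_{(\bz_\so,\bz_\st)}\,|X_{(\bz_\so,\bz_\st)}\rangle .
\]
In both cases $\bz_\so$ and $\bz_\st$ are contiguous in $Y$, $\cT$ and $X$, and $\Pi_J$ commutes with the $R$-matrices inside each of them. So the same argument applies to the next cuts, separately in $\bz_\so$ and in $\bz_\st$.

At the end the operators are sorted. Two leaders separated by a column cut appear in reversed order in $X$, and two leaders separated by a row cut appear in reversed order in $Y$. Substitute \eqref{X} and \eqref{Y}, use \eqref{undress}, and repeat with the next colour on $\Phi(\bs)$. We obtain a sum over partitions into strings. Strings of different types contribute $\prod W_{\gamma\delta}$, which depends only on the sets $\bt_\gamma$. The strings of one type contribute $\prod w(S_\alpha)\prod_{\alpha<\beta}W(S_\alpha,S_\beta)$, with their leaders in a fixed order.

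\paragraph{Summing over the strings of one type.} Fix $\gamma=(i,j)$, and drop it from the notation. We must sum over the orderings of each set $\bt^a$ with $a\neq k$. The signs $\binom{o_{ij}}2$, one for each string and one for each pair, give the sign in $C_\gamma$. The functions $\lambda$ are the same in all terms. What remains is
\[
\prod_{p=i+1}^kU^-_p(\bt^p,\bt^{p-1})\prod_{p=k+1}^{j-1}U_p^+(\bt^p,\bt^{p-1})\ \Big/\ \prod_{a=i}^{j-1}H_{a,a+1}(\bt^a),
\]
where
\begin{align*}
U^+_p(\bv,\bu)&=\prod_\alpha g_p(v_\alpha,u_\alpha)\prod_{\alpha<\beta}f_p(v_\beta,v_\alpha)f_p(v_\alpha,u_\beta),\\
U^-_p(\bv,\bu)&=\prod_\alpha g_p(v_\alpha,u_\alpha)\prod_{\alpha<\beta}f_p(u_\alpha,u_\beta)f_p(v_\beta,u_\alpha).
\end{align*}
Let $\mathrm{Sym}$ denote the sum over permutations. Then
\begin{equation}\label{sym}
\begin{aligned}
\mathrm{Sym}_{\bv}\,\frac{U_p^+(\bv,\bu)}{H_{pj}(\bv)}&=\frac1{H_{pj}(\bu)}\times\begin{cases}K_p(\bv|\bu),&[p]=[j],\\ g_p(\bv,\bu)\,h(\bu,\bu),&[p]\ne[j],\end{cases}\\
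\mathrm{Sym}_{\bu}\,\frac{U_p^-(\bv,\bu)}{H_{ip}(\bu)}&=\frac1{H_{ip}(\bv)}\times\begin{cases}K_p(\bv|\bu),&[p]=[i],\\ g_p(\bv,\bu)\,h(\bv,\bv),&[p]\ne[i].\end{cases}
\end{aligned}
\end{equation}
Indeed, the first identity follows by iterating the expansions over the poles in $u_1$,
\begin{align*}
K_p(\bv|\bu)&=\sum_{v\in\bv}g_p(v,u_1)\,f_p(\bv',v)\,f_p(v,\bu')\,K_p(\bv'|\bu'),\\
g_p(\bv,u_1)\,h_p(u_1,\bu')&=\sum_{v\in\bv}g_p(v,u_1)\,g_p(\bv',v)\,h_p(v,\bu'),
\end{align*}
where $\bv'=\bv\setminus v$ and $\bu'=\bu\setminus u_1$. The expansion of $K_p$ is the standard residue property of the Izergin determinant, also used in \cite[section 7.3]{PRS}. The second identity follows from the first by $(\bu,\bv)\to(-\bv,-\bu)$.

Apply \eqref{sym} for $p=j-1,\dots,k+1$ and for $p=i+1,\dots,k$, merging the factors $H$ by \eqref{HH} at each step. Each label $p$ gives $\mathcal K_p$. For a colour $a\neq k$, a factor $h(\bt^a,\bt^a)$ survives exactly when both $a$ and $a+1$ are exceptional, which is when $a$ is heavy.

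For the colour $k$, let $x\in\{0,1,2\}$ be the number of exceptional labels among $k,k+1$. We are left with
\[
\frac{h(\bz,\bz)^x}{H_{ik}(\bz)H_{k,k+1}(\bz)H_{k+1,j}(\bz)}=\frac{h(\bz,\bz)^{\,x-\lfloor(x+|k|)/2\rfloor}}{H_{ij}(\bz)} .
\]
The last exponent is $1$ if $x>|k|$ and $0$ otherwise. The denominator turns the product of operators into $\TT_{ij}(\bz)$.\qed

\subsection{Other orders}
For $N=3$, the admissible orders are the four in which $13$ is not last. The restriction cannot be dropped.

\begin{prop}
Let $N=3$, let $\Omega$ generate a Verma module, and let $13$ be the last type. Then the BVs do not all admit expansions into sorted monomials in which $T_{12}$ has only arguments of colour $1$ and $T_{23}$ has only arguments of colour $2$.
\end{prop}
\prof Consider $12\lhd23\lhd13$, with $\bt^1=\{u\}$ and $\bt^2=\{v_1,v_2\}$. By \eqref{strings},
\[
\Phi=T_{12}(u)\TT_{23}(\bv)\Omega+\sum_\alpha C_\alpha T_{13}(u)T_{23}(v_\alpha)\Omega,\qquad C_\alpha\ne0 .
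\]
Sorting by \eqref{com2} produces the terms $\pm C_\alpha g(u,v_\alpha)T_{23}(u)T_{13}(v_\alpha)\Omega$. Ordered monomials in the modes of $T_{12},T_{23},T_{13}$, applied to $\Omega$, form a basis of the Verma module, by the Poincar\'e--Birkhoff--Witt theorem \cite{Gow}. So the series $T_{23}(s)T_{13}(t)\Omega$ for different pairs $(s,t)$ are linearly independent, and these terms cannot be removed. For $23\lhd12\lhd13$ argue in the same way with $\#\bt^1=2$ and $\#\bt^2=1$.\qed

\section{Bethe vectors in different gradings}\label{s:odd}

Let $k$ be an odd colour and let $\pi$ transpose the labels $k,k+1$. The entries $T'_{ij}=T_{\pi(i)\pi(j)}$ form a monodromy matrix for the grading $[\pi(i)]$. This is the odd reflection at $k$. Any two gradings of $\mathbb C^{m|n}$ are joined by such reflections.

Let $\Omega$ generate a finite-dimensional irreducible module $\cM$ on which $T(u)$ is rational. Write $\lambda_k=\mu\,\sa_0$ and $\lambda_{k+1}=\mu\,\sd_0$, where $\sa_0,\sd_0$ are coprime monic polynomials of the same degree $\ell$. For $\#\bw=\ell$, the vector
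\[
\Omega'=\mu(\bw)^{-1}\,\TT_{k,k+1}(\bw)\,\Omega
\]
is non-zero, independent of $\bw$, and singular for $T'$. This is the new highest vector of \cite{Mol,Lu1}, and we recover these facts below. Let $\Phi'$ denote the BVs built from $T'$ and $\Omega'$.

Put $\bx=\bt^{k-1}$ and $\by=\bt^{k+1}$, these sets being empty if the colour does not exist. Let $L=\ell+\#\bx+\#\by$, and
\begin{gather*}
\sa(u)=\sa_0(u)\prod_{x\in\bx}(u-x+c_k)\prod_{y\in\by}(u-y),\qquad
\sd(u)=\sd_0(u)\prod_{x\in\bx}(u-x)\prod_{y\in\by}(u-y+c_k),\\
\nu(u)=\mu(u)^{-1}\prod_{x\in\bx}(u-x)\prod_{y\in\by}(u-y).
\end{gather*}
We show only the dependence on the colour $k$, and set $\check\Phi(\bw)=\nu(\bw)\,\Phi|_{\bt^k=\bw}$ and $\check\Phi'(\bw)=\nu(\bw)\,\Phi'|_{\bt^k=\bw}$. We shall see that these are polynomials of degree at most $L-\#\bw$ in each variable. An argument $\infty$ means that we take the coefficient of this power.

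The parameters of the other colours are given any values at which the coefficients of these polynomials are regular. The symbol $\doteq$ denotes equality up to a factor $\pm c^p$, where the sign and the integer $p$ depend only on the grading, on $\ell$ and on the cardinalities of the sets.

\begin{prop}\label{p:odd}
Let $\kappa\in\mathbb C$, and suppose that
\begin{equation}\label{QQ}
\sa(u)-\kappa\,\sd(u)=\phi_0\prod_{w\in\bw}(u-w)\prod_{v\in\bv}(u-v),\qquad\phi_0\neq0,
\end{equation}
with multiple roots allowed. Let $e=L-\#\bw-\#\bv$. Then
\begin{equation}\label{odd}
\Gamma\;\check\Phi'(\bv+c_k)\ \doteq\ \phi_0^{\#\bv}\,\sd(\bv)\;\check\Phi(\bw,\underbrace{\infty,\dots,\infty}_e),
\end{equation}
where
\[
\Gamma=\sa_0(\bx)\,\sd_0(\by)\prod_{x\in\bx,\,y\in\by}(y-x)\prod_{\substack{a=k\pm1\\|a|=0}}h(\bt^a,\bt^a).
\]
If $\sa$ and $\sd$ are coprime, then $\Gamma\ne0$ and $\sd(\bv)\neq0$. For $\kappa\ne1$ we have $e=0$. For $e=1$ we have $\check\Phi(\bw,\infty)\doteq T^{(0)}_{k,k+1}\check\Phi(\bw)$.
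\end{prop}

For the transfer matrix $\mathrm{str}(QT(u))$ with $Q$ diagonal, the Bethe equations of colour $k$ say that $\bt^k$ consists of roots of $\sa-\kappa\sd$, with $\kappa=Q_{k+1}/Q_k$. Passing from $\bw$ to $\bv+c_k$ is the fermionic reproduction procedure of \cite{HLM}. So if $Q_k\ne Q_{k+1}$ and $\sa,\sd$ are coprime, the two BVs are proportional, as expected in \cite{Lu2}. Formula \eqref{odd} also describes the case $Q_k=Q_{k+1}$. The Bethe equations of the other colours are not needed.

Reversing all parities together with the sign of $c$ changes neither \eqref{com2} nor the functions $g_p,f_p$. By \eqref{rec} it does not change the BVs. We may therefore assume $[k]=0$.

\subsection{The $\gl(1|1)$ case}
Write $\sA,\sB,\sC,\sD$ for the entries $(k,k)$, $(k,k+1)$, $(k+1,k)$, $(k+1,k+1)$ of a $\gl(1|1)$ monodromy matrix. For any $\xi,\xi'$ there is a two-dimensional module with basis $|0\rangle$, $\sB|0\rangle$, in which $\sB$ and $\sC$ are constant and
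\[
\sA(u)=\mathrm{diag}(u-\xi,\,u-\xi-c),\qquad\sD(u)=\mathrm{diag}(u-\xi',\,u-\xi'-c),\qquad\sC\sB|0\rangle=c(\xi-\xi')|0\rangle .
\]
Let $\cW$ be the tensor product of $L$ such modules, with monodromy matrix $T^{[1]}(u)\cdots T^{[L]}(u)$ and vacuum $|0\rangle$. In this subsection $\sa=\prod(u-\xi_l)$ and $\sd=\prod(u-\xi'_l)$. Let $\mathcal B(\bw)$ and $\mathcal C(\bw)$ be the symmetric products $\TT_{k,k+1}(\bw)$ and $\TT_{k+1,k}(\bw)$ in $\cW$, and put $|\bw\rangle=\mathcal B(\bw)|0\rangle$.

\begin{lemma}\label{l:11}
\begin{itemize}
\item[(i)] $\mathcal B(\bw)$ and $\mathcal C(\bw)$ are polynomials of degree at most $L-\#\bw$ in each variable. For $\#\bw=L$ the vector $|\bw\rangle$ is a constant $|\mathrm{top}\rangle$, and
\[
|\mathrm{top}\rangle\doteq\prod_{l<l'}(\xi_l-\xi'_{l'})\ \sB|0\rangle\otimes\dots\otimes\sB|0\rangle .
\]
\item[(ii)] Under \eqref{QQ}, we have $\mathcal C(\bv+c)|\mathrm{top}\rangle\doteq\phi_0^{\#\bv}\,\sd(\bv)\,|\bw,\infty,\dots,\infty\rangle$, with $e$ infinite arguments.
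\end{itemize}
\end{lemma}
\prof (i) By definition, $\mathcal B(\bw)$ can have poles only at $h(w_\beta,w_\alpha)=0$ with $\alpha<\beta$. It is symmetric, so it has none. The same holds for $\mathcal C(\bw)$. The degree bound follows because $\sB$ and $\sC$ have degree at most $L-1$.

To compute $|\mathrm{top}\rangle$, split off the first factor: $\sB=\sA^{[1]}\sB^{\rm rest}\pm\sB^{[1]}\sD^{\rm rest}$. Take $w_L=\xi_1$. Then $\sB(w_L)|0\rangle=\pm\prod_{l>1}(\xi_1-\xi'_l)\,\sB|0\rangle\otimes|0\rangle$. On this vector the other operators $\sB(w_\alpha)$ act as $\pm c\,h(w_L,w_\alpha)\sB^{\rm rest}(w_\alpha)$. The factors $h$ cancel against $H_{k,k+1}(\bw)$, and we conclude by induction on $L$.

(ii) First let $\kappa\ne1$, so that $\phi_0=1-\kappa$ and $e=0$. Keep $\sd$ and $\kappa$ fixed and perturb $\bw$ and $\bv$. Then $\sa$ and its roots $\xi_l$ vary continuously, and so do both sides. We may thus assume that the roots of $\phi=\sa-\kappa\sd$ are generic.

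Put $\sE=\sA-\kappa\sD$. For $\sX=\sD$ or $\sE$, relations \eqref{com1} and \eqref{com2} give
\begin{align*}
\sX(u)\sB(v)&=f(v,u)\,\sB(v)\sX(u)+g(u,v)\,\sB(u)\sX(v),\\
\sC(u)\sB(v)&=-\sB(v)\sC(u)+g(u,v)\big(\sD(v)\sE(u)-\sD(u)\sE(v)\big).
\end{align*}
Let $\mathsf x=\sd$ or $\phi$ be the vacuum eigenvalue of $\sX$. The usual Bethe ansatz argument, based on the symmetry of $|\bs\rangle$, yields
\[
\sX(u)|\bs\rangle=\mathsf x(u)f(\bs,u)|\bs\rangle+\sum_{s\in\bs}\mathsf x(s)\,g(u,s)\,g(\bs\setminus s,s)\,\sB(u)|\bs\setminus s\rangle .
\]
Let $\bs$ be a set of roots of $\phi$. Then $\sE(u)|\bs\rangle=\phi(u)f(\bs,u)|\bs\rangle$, and we claim that
\begin{equation}\label{Cact}
\sC(u)|\bs\rangle=\phi(u)\sum_{s\in\bs}\sd(s)\,g(u,s)\,f(\bs\setminus s,u)\,g(\bs\setminus s,s)\,|\bs\setminus s\rangle .
\end{equation}
This is clear for $\bs=\emptyset$. For a further root $v$ we have $\sE(v)|\bs\rangle=0$, whence
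\[
h(\bs,v)\,\sC(u)|\bs,v\rangle=-\sB(v)\sC(u)|\bs\rangle+g(u,v)\,\phi(u)f(\bs,u)\,\sD(v)|\bs\rangle .
\]
The term proportional to $|\bs\rangle$ is the term $s=v$ of \eqref{Cact} for the enlarged set. The other terms agree because
\[
g(u,v)f(s,u)g(v,s)-g(u,s)=h(s,v)\,g(u,s)f(v,u)g(v,s).
\]
This proves \eqref{Cact}.

Now put $u=v+c$ with $v\in\bs$. Since $f(v,v+c)=0$, only the term $s=v$ survives. Using $f(s,v+c)g(s,v)=g(s,v+c)$, we get
\[
\sC(v+c)|\bs\rangle=\pm c^L\phi_0\,\sd(v)\,h(v,\bs^{\,\rm c})\,|\bs\setminus v\rangle,
\]
where $\bs^{\,\rm c}$ is the set of roots not in $\bs$. Start from $|\mathrm{top}\rangle=|\bw,\bv\rangle$ and remove the elements of $\bv$ one by one. The factors $h$ build up $H_{k+1,k}(\bv)$, which proves the claim for $\kappa\neq1$.

Finally let $\kappa\to1$. Then $e$ roots $w'$ tend to infinity, with $(1-\kappa)\prod(-w')\to\phi_0$. Add them to $\bw$. The resulting vector has degree at most $\#\bv$ in each of them, so the identity tends to the stated one.\qed

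\subsection{Proof of proposition \ref{p:odd}}
Let $\cM_0\subset\cM$ be generated from $\Omega$ by the block of entries $T_{pq}$ with $p,q\in\{k,k+1\}$. An entry $T_{ij}(u)$ outside this block, with $i\ge j$, acts on $\cM_0$ as $\delta_{ij}\lambda_i(u)$. This follows by induction on the length of a monomial, using \eqref{com2} if $i>k+1$ and \eqref{com1} if $j<k$.

Hence any vector of $\cM_0$ killed by $T_{k+1,k}$ is killed by all $T_{ij}$ with $i>j$, and $\cM_0$ is irreducible under the block. By Zhang's classification of the finite-dimensional irreducible $Y(\gl(1|1))$-modules \cite{Zh}, the block of $\mu^{-1}T$ acts on $\cM_0$ as on a tensor product of $\ell$ two-dimensional modules. Their parameters $\xi_l$ and $\xi'_l$ are the roots of $\sa_0$ and $\sd_0$. The properties of $\Omega'$ now follow from lemma \ref{l:11}(i).

In \eqref{hat} take $\sigma=(\tau,\bw)$, where $\bw$ is the set of colour $k$ and $\tau$ lists the other colours in increasing order. Then
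\[
\langle\eta|F_\sigma=\langle\eta|\cR_{\by}\cR_>,\qquad F_\sigma^{-1}|\theta\rangle=R_{\tau,\tau^\downarrow}\cR_<\cR_{\bx}|\theta\rangle .
\]
Here $\cR_{\by},\cR_>,\cR_{\bx},\cR_<$ collect the crossings of $\bw$ with the colours $k+1$, $>k+1$, $k-1$ and $<k-1$.

The lines $\bw$ have labels $\ge k$ to the left of $\cT_{\bw}$ and labels $\le k+1$ to its right. By the action on $\cM_0$, applied from the last line to the first, all these labels lie in $\{k,k+1\}$. As in the proof of lemma \ref{l:F}(ii), no term $P$ can then be taken in $\cR_<$ or $\cR_>$, and both can be replaced by $1$.

Let $U$ be the span of $e_k,e_{k+1}$, and let $\cW=(U^*)^{\otimes\#\by}\otimes\cM_0\otimes U^{\otimes\#\bx}$. Each line of $\bw$ now carries the matrix
\[
R(y_1,u)\cdots R(y_{\#\by},u)\;T(u)\;R(u,x_{\#\bx})\cdots R(u,x_1),
\]
restricted to $U$, where $R(y,u)$ acts on covectors by right multiplication. After multiplication by $\nu(u)$, this is a monodromy matrix of the form used in lemma \ref{l:11}. A site $y$ has $(\xi,\xi')=(y,y-c)$ and vacuum $e^*_{k+1}$. A site $x$ has $(\xi,\xi')=(x-c,x)$ and vacuum $e_k$. So the vacuum eigenvalues are the polynomials $\sa,\sd$ of the proposition.

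Define $\Theta:\cW\to\cM$ as the matrix element of $\cT_\tau R_{\tau,\tau^\downarrow}$ in which the covectors on $\by$, the vector in $\cM_0$ and the vectors on $\bx$ are supplied by $\cW$. All the other boundary labels are those of $\langle\eta|$ and $|\theta\rangle$. This map does not involve the colour $k$, and it is the same for $T$ and $T'$. Applying the above computation to both, we find
\[
\prod_{a\ne k}H_{a,a+1}(\bt^a)\,\check\Phi(\bw)=\pm\Theta\,\mathcal B(\bw)|0\rangle,\qquad
\prod_{a\ne k}H_{\pi(a)\pi(a+1)}(\bt^a)\,\check\Phi'(\bw)=\pm\Theta\,\mathcal C(\bw)|0'\rangle,
\]
where $|0'\rangle=(e_k^*)^{\otimes\#\by}\otimes\Omega'\otimes e_{k+1}^{\otimes\#\bx}$. This proves the polynomiality claimed above.

Lemma \ref{l:11}(i), applied to $\cW$ and to $\cM_0$, gives
\[
|\mathrm{top}\rangle\doteq\sa_0(\bx)\,\sd_0(\by)\prod_{x,y}(y-x)\;H_{k+1,k}(\bx)\,H_{k+1,k}(\by)\;|0'\rangle .
\]
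Apply $\Theta$ to lemma \ref{l:11}(ii). The factors $H$ of the colours other than $k\pm1$ cancel. By \eqref{HH}, those of the colour $a=k\pm1$ combine into $h(\bt^a,\bt^a)$ if $a$ is even, and into $1$ if $a$ is odd.

This proves \eqref{odd} for generic parameters of the other colours. For $\kappa\ne1$ it extends to all regular values by continuity of the roots. The case $\kappa=1$ then follows by the limit used in lemma \ref{l:11}. A zero of $\Gamma$ or of $\sd(\bv)$ gives a common root of $\sa$ and $\sd$.

For the last claim, use \eqref{rec} with a leader $z\to\infty$ of colour $k$. Every string other than $\{z\}$ carries an extra factor $g=O(1/z)$. The string $\{z\}$ gives $\pm T_{k,k+1}(z)\Phi/h(\bw,z)$. Since $\nu(z)\sim z^L$, the coefficient of $z^{L-\#\bw-1}$ in $\check\Phi(\bw,z)$ is $\doteq T^{(0)}_{k,k+1}\check\Phi(\bw)$.\qed

\begin{thebibliography}{99}
\bibitem{FST} L.~D.~Faddeev, E.~K.~Sklyanin, L.~A.~Takhtajan, \textsl{Quantum inverse problem method I}, Theor. Math. Phys. \textbf{40} (1979) 688.
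\bibitem{KR} P.~P.~Kulish, N.~Yu.~Reshetikhin, \textsl{Diagonalisation of $GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee model)}, J. Phys. A \textbf{16} (1983) L591.
\bibitem{TV} V.~Tarasov, A.~Varchenko, \textsl{Combinatorial formulae for nested Bethe vectors}, SIGMA \textbf{9} (2013) 048.
\bibitem{KhP} S.~Khoroshkin, S.~Pakuliak, \textsl{A computation of an universal weight function for the quantum affine algebra $U_q(\widehat{\gl}_N)$}, J. Math. Kyoto Univ. \textbf{48} (2008) 277.
\bibitem{KT} M.~Kosmakov, V.~Tarasov, \textsl{New combinatorial formulae for nested Bethe vectors}, SIGMA \textbf{21} (2025) 060, arXiv:2312.00980; part II, Lett. Math. Phys. \textbf{115} (2025) 12, arXiv:2402.15717.
\bibitem{LPR1} A.~Liashyk, S.~Pakuliak, E.~Ragoucy, \textsl{Rectangular recurrence relations in $\gl_n$ and $\mathfrak o_{2n+1}$ invariant integrable models}, SIGMA \textbf{21} (2025) 078, arXiv:2412.05224.
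\bibitem{LPR2} A.~Liashyk, S.~Pakuliak, E.~Ragoucy, \textsl{Bethe vectors in quantum integrable models with classical symmetries}, arXiv:2601.00713; \textsl{Yangian doubles and off-shell Bethe vectors}, arXiv:2607.00594.
\bibitem{BR} S.~Belliard, E.~Ragoucy, \textsl{Nested Bethe ansatz for ``all'' closed spin chains}, J. Phys. A \textbf{41} (2008) 295202, arXiv:0804.2822.
\bibitem{PRS} S.~Z.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \textsl{Bethe vectors for models based on the super-Yangian $Y(\gl(m|n))$}, preprint LAPTH-015/16 (2016); J. Integrable Syst. \textbf{2} (2017).
\bibitem{HLPRS1} A.~Hutsalyuk, A.~Liashyk, S.~Z.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \textsl{Current presentation for the double super-Yangian $DY(\gl(m|n))$ and Bethe vectors}, arXiv:1611.09620.
\bibitem{HLPRS2} A.~Hutsalyuk, A.~Liashyk, S.~Z.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \textsl{Scalar products of Bethe vectors in the models with $\gl(m|n)$ symmetry}, arXiv:1704.08173.
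\bibitem{HLM} C.~Huang, K.~Lu, E.~Mukhin, \textsl{Solutions of $\gl_{m|n}$ XXX Bethe ansatz equation and rational difference operators}, J. Phys. A \textbf{52} (2019) 375204.
\bibitem{Mol} A.~I.~Molev, \textsl{Odd reflections in the Yangian associated with $\gl(m|n)$}, arXiv:2109.09462.
\bibitem{Lu1} K.~Lu, \textsl{A note on odd reflections of super Yangian and Bethe ansatz}, arXiv:2111.10655.
\bibitem{Lu2} K.~Lu, \textsl{On Bethe eigenvectors and higher transfer matrices for supersymmetric spin chains}, JHEP \textbf{04} (2023) 120, arXiv:2209.14416.
\bibitem{HMVY} C.~Huang, E.~Mukhin, B.~Vicedo, C.~Young, \textsl{The solutions of $\gl_{M|N}$ Bethe ansatz equation and rational pseudodifferential operators}, Selecta Math. \textbf{25} (2019) 52.
\bibitem{MS} J.~M.~Maillet, J.~Sanchez de Santos, \textsl{Drinfel'd twists and algebraic Bethe ansatz}, arXiv:q-alg/9612012.
\bibitem{ABFR} T.-D.~Albert, H.~Boos, R.~Flume, K.~Ruhlig, \textsl{Resolution of the nested hierarchy for rational $sl(n)$ models}, J. Phys. A \textbf{33} (2000) 4963.
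\bibitem{YZZ} W.-L.~Yang, Y.-Z.~Zhang, S.-Y.~Zhao, \textsl{Drinfeld twists and algebraic Bethe ansatz of the supersymmetric model associated with $U_q(gl(m|n))$}, arXiv:hep-th/0503003.
\bibitem{Gow} L.~Gow, \textsl{Gauss decomposition of the Yangian $Y(\gl_{m|n})$}, Commun. Math. Phys. \textbf{276} (2007) 799.
\bibitem{Zh} R.~B.~Zhang, \textsl{Representations of super Yangian}, J. Math. Phys. \textbf{36} (1995) 3854, arXiv:hep-th/9411243.
\end{thebibliography}

\end{document}
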